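\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmargin=2.5cm,vmargin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\area}{\mathcal{A}}
\newcommand{\Crep}{C_{\mathrm{rep}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Sharp thresholds for almost repetitive Delone sets]{Sharp discrepancy and rectifiability thresholds for almost repetitive Delone sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a dimensional constant in the exponent, the best discrepancy bound implied by a repetitivity function $R$ with $R(r)/r$ non-decreasing, for Delone sets in $\R^d$ with or without finite local complexity. We also find the rate of decay of the discrepancy that forces rectifiability, which is slower than the one required by Burago and Kleiner. These results lead to a characterization of the functions $R$ for which all $O(R)$-repetitive sets are rectifiable. The threshold is $r(\log r\log\log r)^{1/d}$.
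\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Repetitivity measures the order of a point set by how soon its local patterns return. When they return within linear distance, Lagarias and Pleasants \cite{LP} showed that the points are distributed with a power-saving error term, and Aliste-Prieto, Coronel and Gambaudo \cite{ACG} deduced that the set is biLipschitz equivalent to a lattice. Smilansky and Solomon \cite{SS1} carried both results over to sets whose patterns return only approximately. Here we find how slowly the patterns may return before uniform distribution and equivalence to a lattice are lost.

Let $\|\cdot\|$ be the sup-norm on $\R^d$ and $B(x,r)$ its closed balls. A set $\Lambda\subset\R^d$ is \emph{Delone} if it meets all balls of some fixed radius and
\[
r_\Lambda=\inf\{\|x-y\| : x,y\in\Lambda,\ x\ne y\}>0 .
\]
We write $N_\Lambda(A)=\#(\Lambda\cap A)$. A \emph{box} $B$ is a product of intervals, $\ell(B)$ is its shortest side and $\area(B)$ its surface area. The \emph{discrepancy} of $\Lambda$ relative to a density $\mu$ is recorded by the non-increasing sequence
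\[
\Delta_n=\Delta_n(\Lambda,\mu)=\sup_{x\in\R^d}\left|2^{-nd}N_\Lambda\big(x+[0,2^n)^d\big)-\mu\right| .
\]

A Delone set is \emph{rectifiable} if it admits a biLipschitz bijection onto $\Z^d$. For $d\ge2$, non-rectifiable sets were found by Burago and Kleiner \cite{BK1} and by McMullen \cite{McM}; see \cite{SS2} for a survey. The standard sufficient condition for rectifiability is the Burago--Kleiner condition $\sum_n\Delta_n<\infty$, proved in \cite{BK2} for $d=2$ and in \cite{ACG} in general. Cortez and Navas \cite{CN} constructed repetitive non-rectifiable sets and asked which repetitivity functions such sets can have. Inoquio-Renteria and Viera \cite{IV} proved that repetitivity $r(\log r)^q$ with $q<1/d$ forces rectifiability. Bhat and Dymond \cite{BD} constructed a non-rectifiable set with repetitivity $o(r(\log r/\log\log r)^q)$ for every $q>2/d$. The range between the exponents $1/d$ and $2/d$ was left open.

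\begin{definition}\label{def:rep}
Let $\varepsilon\ge0$. A Delone set $\Lambda$ is \emph{$(\varepsilon,R)$-repetitive} if for all sufficiently large $r$ and all $x,y\in\R^d$ there is $z\in B(y,R(r))$ with the following property: every point of $(\Lambda-x)\cap B(0,r)$ is within $\varepsilon$ of $\Lambda-z$, and every point of $(\Lambda-z)\cap B(0,r)$ is within $\varepsilon$ of $\Lambda-x$. If $\varepsilon=0$ we call $\Lambda$ \emph{$R$-repetitive}, and it is \emph{repetitive} if this holds for some $R$.
\end{definition}

The case $R(r)=\Crep r$ is the $\varepsilon$-linear repetitivity of \cite{SS1}. Other usual conventions replace $R(r)$ by $CR(Cr)$, which affects only constants below. Throughout we write $R(r)=rL(r)$, assume that $L\colon[1,\infty)\to[3,\infty)$ is non-decreasing, and set
\[
\Theta_L(t)=\int_1^t\frac{\log L(r)}{L(r)^d}\,\frac{dr}{r}.
\]
Our first result shows that this integral governs the discrepancy.

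\begin{thm}\label{thm:disc}
For every $d\ge1$ there are $c_d,C_d>0$ such that the following holds for all $L$.
\begin{enumerate}
\item[(a)] If $\Lambda\subset\R^d$ is $(\varepsilon,rL(r))$-repetitive with $\varepsilon<r_\Lambda/2$, then there are $\mu,\alpha>0$ such that every box with $\ell(B)\ge1$ satisfies
\[
|N_\Lambda(B)-\mu\,\vol(B)|\le\alpha\,\vol(B)\exp\big(-c_d\,\Theta_L(\ell(B))\big).
\]
\item[(b)] There is a $C_d\,rL(r)$-repetitive Delone set $\Lambda\subset\Z^d$ such that
\[
\Delta_n(\Lambda,\mu)\ge c_d\exp\big(-C_d\,\Theta_L(2^n)\big)\quad\text{for all $\mu$ and all $n\ge0$}.
\]
\end{enumerate}
\end{thm}

In particular, repetitivity $O(rL(r))$ forces a uniform asymptotic density exactly when $\Theta_L$ is unbounded. For $\varepsilon$-linearly repetitive sets, (a) is the bound $\alpha\,\vol(B)\ell(B)^{-\delta}$ of \cite[Theorem 1.2]{SS1} with $\delta=c_d\Crep^{-d}\log\Crep$. By (b), this order in $\Crep$ is optimal. The exponent obtained in \cite{SS1} has order $\Crep^{-d}/\log\Crep$.

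The second result replaces the Burago--Kleiner condition by an optimal one.

\begin{thm}\label{thm:BK}
Let $d\ge2$, and put $\psi(t)=t/\log(2+1/t)$ and $\psi(0)=0$.
\begin{enumerate}
\item[(a)] If a Delone set $\Lambda\subset\R^d$ satisfies $\sum_n\psi(\Delta_n(\Lambda,\mu))<\infty$ for some $\mu>0$, then a biLipschitz homeomorphism of $\R^d$ maps $\Lambda$ onto $\Z^d$.
\item[(b)] Let $\omega_n>0$ satisfy $\frac23\omega_n\le\omega_{n+1}\le\omega_n$ and $\sum_n\psi(\omega_n)=\infty$. Then there is a repetitive non-rectifiable Delone set $\Lambda\subset\Z^d$ with $\Delta_n(\Lambda,\mu)=O(\omega_n)$ for some $\mu>0$.
\end{enumerate}
\end{thm}

For example, $\Delta_n=O(n^{-1}(\log n)^{-a})$ implies rectifiability for every $a>0$, while $\Delta_n=O(n^{-1})$ does not. The Burago--Kleiner condition requires $a>1$. The third result answers the question of Cortez and Navas for all $R$ with $R(r)/r$ non-decreasing, and extends \cite[Theorem 1.3]{SS1} and \cite[Theorem B]{IV} to the full range.

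\begin{thm}\label{thm:rect}
Let $d\ge2$.
\begin{enumerate}
\item[(a)] If $\Theta_L(t)/\log\log t\to\infty$, then every $(\varepsilon,O(rL(r)))$-repetitive Delone set with $\varepsilon<r_\Lambda/2$ is mapped onto $\Z^d$ by a biLipschitz homeomorphism of $\R^d$.
\item[(b)] Otherwise there is a non-rectifiable $O(rL(r))$-repetitive Delone set in $\Z^d$.
\end{enumerate}
In particular, let $R_*(r)=r(\log r\log\log r)^{1/d}$. There are $\kappa_d,\kappa_d'>0$ such that $(\varepsilon,\kappa_dR_*)$-repetitivity with $\varepsilon<r_\Lambda/2$ implies rectifiability, while $\kappa_d'R_*$-repetitivity does not.
\end{thm}

Thus the endpoint $O(r(\log r)^{1/d})$, singled out in \cite{BD}, lies strictly on the rectifiable side.

\begin{remark}\label{rem:eps}
The range of $\varepsilon$ cannot be enlarged. Given $\xi\in\{+,-\}^{\Z^d}$, let $\Lambda_\xi$ consist of the points $4k$ and $4k+2e_1$ for $\xi(k)=+$, and the points $4k+e_1$ for $\xi(k)=-$. If $+$ occurs then $r_{\Lambda_\xi}=2$. Taking $z\in x+4\Z^d$ shows that every $\Lambda_\xi$ is $(1,R)$-repetitive with $R$ constant. All our counterexamples have this form, so Theorems \ref{thm:disc}(a) and \ref{thm:rect}(a) fail at $\varepsilon=r_\Lambda/2$. The range in \cite{SS1} is written as $\varepsilon<r_\Lambda$. The proof there uses that $\varepsilon$-close patches have nearly equal cardinalities, and the same example shows that this needs the factor $1/2$.
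\end{remark}

\begin{remark}
Several ingredients come from earlier work. Contracting the gap between the upper and lower densities is the method of \cite{LP}, also used in \cite{SS1,IV}. Solving the Jacobian equation one range of scales at a time follows \cite{RY,BK2,ACG}, and we use Moser's flow \cite{Mo} at each step. Finding ever more stretched segments is the idea of \cite{BK1,McM}. It was carried out at finite scales in \cite{CN}, and with density contrast tending to zero by Haynes \cite{H}. Blocks that contain all arrangements of smaller blocks are used in \cite{CN,BD}. The sharp thresholds come from Lemmas \ref{lem:complexity}, \ref{lem:step}, \ref{lem:gain} and \ref{lem:efficient}.
\end{remark}

We do not determine the dimensional constants, which leaves the following question.

\begin{ques}
What is the supremum of the $\kappa$ for which every $\kappa R_*$-repetitive Delone set in $\R^d$ is rectifiable?
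\end{ques}

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d$ and may change from line to line. Constants with subscript $\Lambda$ may also depend on $\Lambda$, $\varepsilon$ and $L$.

\section{A Lagarias--Pleasants bound for general repetitivity functions}\label{sec:disc}

Let $\Lambda$ be as in Theorem \ref{thm:disc}(a) and write $\Theta=\Theta_L$. Let $\nu=\sum_{x\in\Lambda}\delta_x$, let $\chi_k$ be the uniform probability density on $B(0,2^{k-1})$, and put
\[
\rho_k=\nu*\chi_0*\dots*\chi_k,\qquad \osc_k=\sup\rho_k-\inf\rho_k .
\]
The intervals $[\inf\rho_k,\sup\rho_k]$ are nested. Fix $\mu$ in their intersection. It is positive because $\Lambda$ is relatively dense.

\begin{prop}\label{prop:contract}
Let $h\ge7$ and $m\ge m_\Lambda$ be integers with $L(2^{m+2h^2})\le8^h$. Then
\[
\osc_{m+2h^2}\le\max\left\{\exp\big(-ch^38^{-dh}\big)\osc_m,\ C_\Lambda2^{(3d+2)h-m}\right\}.
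\]
\end{prop}

The argument of \cite{LP} finds one patch of extreme density in every large cube. We use all patches at all scales. If the oscillation barely drops, then the number of different patches must grow from one range of scales to the next, and repetitivity limits this growth.

Fix $h$ and $m$, and define the pseudometrics
\[
D_r(x,y)=\sup_{\|w\|\le r}|\rho_m(x+w)-\rho_m(y+w)| .
\]
The kernel $\chi_0*\dots*\chi_m$ is supported in $B(0,2^m)$ and is $C2^{-m(d+1)}$-Lipschitz. Since $2\varepsilon<r_\Lambda$, the correspondence between points in Definition \ref{def:rep} is one-to-one. Apply that definition with radius $3r$ and sum the kernel over corresponding points. For $2^m\le r\le2^{m+2h^2}/3$ and all $x,y$, this gives
\begin{equation}\label{eq:rep}
z\in B(y,3\cdot8^hr)\quad\text{with}\quad D_r(x,z)\le\tau:=C_\Lambda2^{-m}.
\end{equation}

Put $a_i=m+ih$. For $0\le i\le h$ let $J_i=\{a_i+1,\dots,a_i+h\}$ and $\tau_i=4^{h+1-i}\tau$. Let $l\in J_i$ and $r=2^l$. Say that $x$ \emph{covers} $y$ at level $l$ if $D_{5r}(x,z)\le\tau_i$ for some $z\in B(y,r)$. Form a set $X_l$ by repeatedly adding a point that is not covered by the points already chosen. Call $z$ a \emph{copy} of $x\in X_l$ if $D_{6r}(x,z)\le\tau_i/2$. Then
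\begin{equation}\label{eq:sep}
\text{copies of distinct points of $X_l$ are more than $r$ apart.}
\end{equation}
Indeed, let $z,z'$ be copies of $x,x'$ with $\|z-z'\|\le r$. Then $D_{5r}(x,x'+z-z')\le\tau_i$, so $x$ covers $x'$, and by symmetry $x'$ covers $x$.

By \eqref{eq:rep}, each ball of radius $18\cdot8^hr$ contains a copy of each point of $X_l$. So the selection stops, the points of $X_l$ cover all of $\R^d$, and
\begin{equation}\label{eq:M}
1\le M_i:=\min_{l\in J_i}\#X_l\le(37\cdot8^h)^d .
\end{equation}

\begin{lem}\label{lem:complexity}
Let $0<\zeta\le1/4$ and assume $\osc_{m+2h^2}\ge\tau_0/\zeta$. Then for $0\le i<h$,
\[
\eta_i:=1-\frac{\osc_{a_{i+5}}}{\osc_{a_i}}+\zeta\ \ge\ c\,h^28^{-dh}\frac{M_i}{M_{i+1}} .
\]
\end{lem}

\begin{proof}
Write $a=a_i$, $n=a+5h$, $M=M_i$ and $\eta=\eta_i$. The functions
\[
v_-=(\rho_a-\inf\rho_a)/\osc_a,\qquad v_+=1-v_-
\]
are non-negative. Since $\rho_a$ is an average of translates of $\rho_m$ by vectors in $B(0,2^a)$,
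\begin{equation}\label{eq:v}
D_{t+2^a}(x,z)\le\tau_0\quad\Longrightarrow\quad|v_\pm(x+w)-v_\pm(z+w)|\le\zeta\ \text{ for }\|w\|\le t .
\end{equation}
The function $\rho_n$ is an average of translates of $\rho_a*\chi_n$. Its infimum and supremum are within $\osc_a-\osc_n$ of those of $\rho_a$. Hence for each sign there is a cube $B_\pm$ of side $2^n$ on which $v_\pm$ has average at most $\eta$.

For each $l\in J_i$, with $r=2^l$, choose $M$ points of $X_l$. Split them into two sets $X_l^\pm$ so that $\int_{B(x,r/2)}v_\pm\ge r^d/2$ for $x\in X_l^\pm$. By \eqref{eq:v}, every copy $z$ of such a point satisfies
\begin{equation}\label{eq:mass}
\int_{B(z,r/2)}v_\pm\ge r^d/4 .
\end{equation}

Fix a sign and write $v=v_\pm$ and $B=B_\pm$. Choose $l'\in J_{i+1}$ with $\#X_{l'}=M_{i+1}$, and put $r'=2^{l'}$. Let $B'$ be the cube concentric with $B$ of half its side, and tile $B'$ by cubes $Q$ of side $2r'$. The center of each $Q$ is covered at level $l'$, so we can pick $x_Q\in X_{l'}$ and $z_Q\in Q$ with $D_{5r'}(x_Q,z_Q)\le\tau_{i+1}$. For $y\in X_{l'}$ put
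\[
N(y)=\#\{Q:x_Q=y\},\qquad A(y)=\int_{B(y,3r')}v .
\]
The balls $B(z_Q,3r')$ lie in $B$ and have bounded overlap. So \eqref{eq:v} gives
\begin{equation}\label{eq:NA}
\sum_yN(y)A(y)\le\sum_Q\Big(\int_{B(z_Q,3r')}v+\zeta(6r')^d\Big)\le C\eta\,\vol(B).
\end{equation}

Now let $l\in J_i$ and $r=2^l$. Let $k_l(y)$ be the number of points of $X_l^\pm$ that have a copy in $B(y,2r')$. By \eqref{eq:sep} and \eqref{eq:mass},
\[
k_l(y)\le\min\{M,\,4A(y)r^{-d}\}.
\]
Tile $B'$ by cells of side $64\cdot8^hr$. This is possible since $h\ge7$, and each cell is a union of cubes $Q$. By \eqref{eq:rep}, for each $x\in X_l^\pm$ each cell contains a point $z$ with $D_{6r}(x,z)\le\tau$. Let $Q$ be a cube of that cell containing $z$. Since $2r'+6r\le5r'$ and $\tau+\tau_{i+1}\le\tau_i/2$, the point $x_Q+z-z_Q\in B(x_Q,2r')$ is a copy of $x$. Therefore $\#X_l^\pm\le\sum k_l(y)$, where $y$ runs over the distinct values of $x_Q$ in the cell.

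A given $y$ occurs in at most $N(y)$ cells. Averaging over the cells, we get
\[
\#X_l^\pm\le\sum_{y\in X_{l'}}\min\left\{4A(y)2^{-ld},\ \frac{CMN(y)8^{dh}}{\vol(B)}2^{ld}\right\}.
\]
For $\alpha,\beta\ge0$ one has $\sum_{l\in\Z}\min\{\alpha2^{-ld},\beta2^{ld}\}\le4\sqrt{\alpha\beta}$. Sum over $l\in J_i$, then use the Cauchy--Schwarz inequality and \eqref{eq:NA}:
\[
\sum_{l\in J_i}\#X_l^\pm\le C\sum_{y\in X_{l'}}\left(\frac{M8^{dh}N(y)A(y)}{\vol(B)}\right)^{1/2}\le C\big(MM_{i+1}8^{dh}\eta\big)^{1/2}.
\]
The left sides for the two signs add up to $hM$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:contract}]
Take $\zeta=c'8^{-dh}$, with $c'>0$ small in terms of $d$. If $\osc_{m+2h^2}<\tau_0/\zeta$, the second bound in the proposition holds. Otherwise Lemma \ref{lem:complexity}, the inequality of arithmetic and geometric means, and \eqref{eq:M} give
\[
\sum_{i<h}\eta_i\ge ch^38^{-dh}(M_0/M_h)^{1/h}\ge ch^38^{-dh}.
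\]
On the other hand $1-x\le\log(1/x)$, so $\sum_{i<h}\eta_i\le h\zeta+5\log(\osc_m/\osc_{m+2h^2})$. For small $c'$ the term $h\zeta$ is absorbed, and the first bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc}(a)]
Let $h(m)$ be the least integer $h\ge7$ with $L(2^m)\le8^h$. The function $x^{-d}\log x$ decreases on $[3,\infty)$ and is at most $1/e$. Hence
\begin{equation}\label{eq:incr}
\Theta(2^{m+1})-\Theta(2^m)\le\min\big\{(\log2)/e,\ Ch(m)8^{-dh(m)}\big\}.
\end{equation}
Call $m$ \emph{regular} if, with $h=h(m)$, we have $h(m+2h^2)=h$ and $m\ge\max\{m_\Lambda,(6d+4)h\}$. Each value of $h$ accounts for at most $C_\Lambda h^2$ irregular $m$. So the increments \eqref{eq:incr} at irregular $m$ have a finite sum.

Starting from $0$, step from $m$ to $m+2h(m)^2$ if $m$ is regular, and to $m+1$ otherwise. Follow the quantity $e^{c\Theta(2^m)}\osc_m$, with $c\le1$ small. A regular step increases $\Theta$ by at most $Ch^38^{-dh}\le C$. By Proposition \ref{prop:contract}, such a step either does not increase our quantity or leaves it below $C_\Lambda2^{-m/2}e^{\Theta(2^m)}\le C_\Lambda$. The irregular steps together multiply it by a bounded factor. Since $\osc_k$ is monotone, we conclude that
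\begin{equation}\label{eq:osc}
\osc_k\le C_\Lambda e^{-c\Theta(2^k)}\qquad(k\ge0).
\end{equation}

Let $2^n\le\ell(B)<2^{n+1}$. We have $|N_\Lambda(B)-\int_B\rho_0|\le C_\Lambda\area(B)$, and
\[
\Big|\int_B(\rho_k-\rho_{k+1})\Big|=\Big|\int(1_B-1_B*\chi_{k+1})(\rho_k-\mu)\Big|\le C2^k\area(B)\,\osc_k .
\]
Therefore
\begin{equation}\label{eq:box}
|N_\Lambda(B)-\mu\,\vol(B)|\le C_\Lambda\area(B)\Big(1+\sum_{k<n}2^k\osc_k\Big)+\vol(B)\,\osc_n .
\end{equation}
By \eqref{eq:incr} and \eqref{eq:osc}, the bracket is at most $C_\Lambda2^ne^{-c\Theta(2^n)}$. Since $\area(B)\le2d\,\vol(B)/\ell(B)$, the proof is complete.
\end{proof}

\begin{remark}
Inequality \eqref{eq:box} also holds, with the same proof, for a finite union $U$ of unit lattice cubes and any $n$. If $U$ has diameter $t$, it gives $|N_\Lambda(U)-\mu\,\vol(U)|\le C_\Lambda te^{-c\Theta(t)}\area(U)$. This extends the bound in \cite[\S4]{SS1}.
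\end{remark}

\section{Rectifiability beyond the Burago--Kleiner condition}\label{sec:rect}

In this section and the next, $d\ge2$ and $|\cdot|$ is the Euclidean norm, which for matrices means the Hilbert--Schmidt norm. We will correct a density error of size $\epsilon$ on about $\log(1/\epsilon)$ dyadic scales at once. This changes the derivative of the map by as much as $\epsilon^{1/2}$. We arrange that its norm grows by only $O(\epsilon)$.

Let $\Lambda$ and $\mu$ be as in Theorem \ref{thm:BK}(a), and let $\nu=\sum_{x\in\Lambda}\delta_x$. The sequence $E_n=\max\{\Delta_n/\mu,2^{-n}\}$ is non-increasing, and $\sum\psi(E_n)<\infty$. Starting from a large $n_0$, define
\[
\epsilon_j=E_{n_j},\qquad s_j=2^{n_j},\qquad n_{j+1}=n_j+\lfloor\tfrac12\log_2(1/\epsilon_j)\rfloor .
\]
Then $4\le s_{j+1}/s_j\le\epsilon_j^{-1/2}$. If $\epsilon_{j+1}\ge\epsilon_j^2$, then $\sum_{n_j<n\le n_{j+1}}\psi(E_n)\ge c\epsilon_{j+1}$. Otherwise $\epsilon_{j+1}\le\epsilon_j/2$. It follows that
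\begin{equation}\label{eq:sum}
\sum_j\epsilon_j\le2\epsilon_0+C\sum_{n>n_0}\psi(E_n),
\end{equation}
and we may take this sum to be as small as we wish.

Let $\varphi$ be the convolution of $1_{[-1/2,1/2]^d}$ with a fixed even, smooth, compactly supported probability density, and let $\varphi_j(x)=s_j^{-d}\varphi(x/s_j)$. Define
\[
\varrho_0=\mu^{-1}\nu*\varphi_0*\varphi_0,\qquad\varrho_{j+1}=\varrho_j*\varphi_{j+1}*\varphi_{j+1}.
\]
Since $|\mu^{-1}\nu*\varphi_j-1|\le\epsilon_j$, we have
\begin{equation}\label{eq:rho}
|D^k(\varrho_j-1)|\le C\epsilon_js_j^{-k}\qquad(k=0,1,2).
\end{equation}

\begin{lem}\label{lem:step}
There is $K=K(d)$ such that the following holds if $n_0$ is large. Let $F$ be a smooth map of $\R^d$ to itself with $|DF|^2\le d+1$ and $|D^2F|\le K\epsilon_{j+1}^{1/2}/s_{j+1}$. Then there is a diffeomorphism $\Phi$ of $\R^d$ with $(\varrho_{j+1}\circ\Phi)\det D\Phi=\varrho_j$ and
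\[
|D(F\circ\Phi)|^2\le\sup|DF|^2+C\epsilon_j,\qquad|D^2(F\circ\Phi)|\le K\epsilon_j^{1/2}/s_j .
\]
\end{lem}

\begin{proof}
Write $\epsilon=\epsilon_j$, $s=s_j$ and $S=s_{j+1}$. For each cube $Q$ of the grid $S\Z^d$, put
\[
\phi_Q(x)=\int_Q\varphi_{j+1}(x-z)\big(\varrho_j(x)-(\varrho_j*\varphi_{j+1})(z)\big)\,dz .
\]
Then $\sum_Q\phi_Q=\varrho_j-\varrho_{j+1}$. Each $\phi_Q$ has integral zero, is supported within $CS$ of $Q$, and satisfies $|D^k\phi_Q|\le C\epsilon s^{-k}$ for $k\le2$.

Let $A_Q$ be the value of $DF$ at the center of $Q$. Take orthonormal coordinates $y$, with origin at that center, in which $A_Q^TA_Q$ is diagonal. Let $\theta(t)=S^{-1}\theta_0(t/S)$, where $\theta_0$ is a fixed smooth bump of integral one. Set $\phi^0=\phi_Q$ and, for $1\le i\le d$,
\[
\phi^i=\theta(y_i)\int_\R\phi^{i-1}\,dy_i,\qquad u_{Q,i}=\int_{-\infty}^{y_i}(\phi^{i-1}-\phi^i)\,dy_i .
\]
Then $\phi^d=0$, so the vector field $u_Q$ with these components has divergence $\phi_Q$. It is supported within $CS$ of $Q$, and for $k\le2$ it satisfies
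\[
|D^ku_Q|\le C\epsilon Ss^{-k}\le C\epsilon^{1/2}s^{1-k}.
\]
The diagonal entries $\partial_iu_{Q,i}=\phi^{i-1}-\phi^i$ are only $O(\epsilon)$. By the choice of coordinates,
\begin{equation}\label{eq:diag}
|\mathrm{tr}(A_Q^TA_Q\,Du_Q)|\le C\epsilon .
\end{equation}

Let $u=\sum_Qu_Q$, a sum with bounded overlap. For $0\le t\le1$ put $\varrho^t=(1-t)\varrho_j+t\varrho_{j+1}$ and $v_t=u/\varrho^t$. Let $\Phi_t$ be the flow of $v_t$, and $\Phi=\Phi_1$. Since $\partial_t\varrho^t+\mathrm{div}(\varrho^tv_t)=0$, the map $\Phi$ satisfies the required Jacobian equation. By \eqref{eq:rho}, $|D^kv_t|\le C\epsilon^{1/2}s^{1-k}$ for $k\le2$, and $|Dv_t-Du|\le C\epsilon$. The variational equations then give $|D^k(\Phi_t-\mathrm{id})|\le C\epsilon^{1/2}s^{1-k}$ for $k\le2$, and
\[
D\Phi(x)=I+\int_0^1Dv_t(\Phi_t(x))D\Phi_t(x)\,dt=I+Du(x)+O(\epsilon).
\]

None of the constants so far depends on $K$. The chain rule gives
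\[
|D^2(F\circ\Phi)|\le2K\epsilon^{1/2}/S+C\epsilon^{1/2}/s .
\]
Since $S\ge4s$, this is at most $K\epsilon^{1/2}/s$ for a suitable $K$, which we now fix. With $A=DF(\Phi(x))$ we have
\[
|D(F\circ\Phi)(x)|^2=|A|^2+2\,\mathrm{tr}(A^TA\,Du(x))+O(\epsilon).
\]
If $x$ is in the support of $u_Q$, the bound on $D^2F$ gives $|A-A_Q|\le C\epsilon^{1/2}$. So replacing $A$ by $A_Q$ in the term containing $Du_Q$ costs $O(\epsilon)$. By \eqref{eq:diag}, the trace is $O(\epsilon)$.
\end{proof}

The next lemma is the step used by Navas \cite{N} to pass to a homeomorphism of $\R^d$. We include a short argument.

\begin{lem}\label{lem:navas}
If $X\subset\R^d$ is Delone and $\beta\colon X\to\Z^d$ is a bijection with $\sup|\beta(x)-x|<\infty$, then $\beta$ extends to a biLipschitz homeomorphism of $\R^d$.
\end{lem}

\begin{proof}
Choose points $y_x\in\beta(x)+[\frac14,\frac34]^d$ uniformly separated from $X$, and let $Y=\{y_x\}$. Take $T$ with $|y_x-x|\le T$ for all $x$. Split $X$ into finitely many classes such that the balls $B(x,2T)$ within each class are disjoint. Since $d\ge2$, there is a diffeomorphism supported in $B(x,2T)$ that sends $x$ to $y_x$ and fixes the other points of $X\cup Y$. As $X\cup Y$ is uniformly discrete, compactness lets us choose these maps uniformly biLipschitz. Applying them class by class sends every $x$ to $y_x$. The same procedure then sends every $y_x$ to $\beta(x)$.
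\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BK}(a)]
Fix $J$. Start with the identity map and apply Lemma \ref{lem:step} for $j=J-1,\dots,0$. If the sum \eqref{eq:sum} is small, the bound $|DF|^2\le d+1$ persists. We obtain a diffeomorphism $F_J$ of $\R^d$ with
\[
|DF_J|^2\le d+1,\qquad|D^2F_J|\le K,\qquad\det DF_J=\varrho_0/(\varrho_J\circ F_J).
\]
These maps are uniformly biLipschitz, and their Jacobians tend uniformly to $\varrho_0$. A subsequence of $F_J-F_J(0)$ converges in $C^1_{\mathrm{loc}}$. After a dilation, the limit is a biLipschitz homeomorphism $G$ with Jacobian $\nu*\varphi_0*\varphi_0$.

Lebesgue measure is therefore the sum over $x\in\Lambda$ of the probability measures $G_*(\delta_x*\varphi_0*\varphi_0)$. The masses they give to the cubes $k+[0,1)^d$ form a doubly stochastic matrix indexed by $\Lambda\times\Z^d$. Its non-zero entries have $|G(x)-k|$ bounded. Hall's marriage theorem for locally finite graphs gives a bijection $G(\Lambda)\to\Z^d$ of bounded displacement, and Lemma \ref{lem:navas} completes the proof.
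\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rect}(a)]
The set is $(\varepsilon,ArL(r))$-repetitive for some $A\ge1$, and $\Theta_{AL}\ge A^{-d}\Theta_L$. Theorem \ref{thm:disc}(a) gives $\Delta_n=O(n^{-2})$, so Theorem \ref{thm:BK}(a) applies. If $rL(r)=\kappa R_*(r)$ for large $r$, then
\begin{equation}\label{eq:star}
\Theta_L(t)\sim\frac{\log\log t}{d\kappa^d}.
\end{equation}
So the same argument applies to $(\varepsilon,\kappa R_*)$-repetitive sets when $\kappa$ is small.
\end{proof}

\section{Laminated Delone sets are not rectifiable}\label{sec:lam}

An \emph{array} is a finite cube of letters $\pm$, and a \emph{window} is a cubical part of a configuration $\xi\in\{+,-\}^{\Z^d}$. A \emph{rule} $\sigma$ of side $N$ is a pair of arrays $\sigma(+),\sigma(-)$ of side $N$, where $N\ge2$ is a power of two. It acts on arrays and configurations by substitution. Its \emph{contrast} $\gamma(\sigma)$ is the proportion of $+$ in $\sigma(+)$ minus the proportion of $+$ in $\sigma(-)$.

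Given rules $\sigma_1,\sigma_2,\dots$ with sides $N_i$ and positive contrasts, put
\[
s_i=N_1\cdots N_i,\qquad\Gamma_i=\gamma(\sigma_1)\cdots\gamma(\sigma_i),\qquad s_0=\Gamma_0=1.
\]
By compactness there is a configuration $\xi$ in the image of $\sigma_1\cdots\sigma_i$ for every $i$. The \emph{associated Delone set} is the set $\Lambda=\Lambda_\xi$ of Remark \ref{rem:eps}. For each $i$ it is tiled by copies of the two \emph{level $i$ blocks}, which correspond to $\sigma_1\cdots\sigma_i(\pm)$. These occupy dyadic cubes of side $4s_i$, and their densities differ by $4^{-d}\Gamma_i$. The intervals between these two densities are nested. If infinitely many rules contain all arrays of side $2$ in both of their images, then $\Lambda$ is repetitive.

We now define the \emph{laminated rule} $\lambda_q$, where $q\ge q_0(d)$ is a power of two. Put
\[
w=q^{-8d-12},\qquad b=wq^{-2},\qquad N=q^2/b=q^{8d+16}.
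\]
Regard an array of side $N$ as a coloring of the subcubes of side $1/N$ of $[0,1]^d$, which we call pixels. Let $\mathcal N$ be the set of centers of the subcubes of side $q^{-4}$. At most $q^{8d}$ lines pass through two points of $\mathcal N$. For each of them fix Euclidean coordinates $(y_1,y')$ in which the line is $\{y'=0\}$, and call $\{\|y'\|\le w\}$ its \emph{tube}.

A pixel whose center lies in exactly one tube gets the letter $+$ if $\lfloor y_1/b\rfloor$ is even, and $-$ if it is odd. The other pixels of $\lambda_q(\pm)$ get the letter $\pm$. Finally, change a bounded number of pixels at one corner so that both images contain all arrays of side $2$. The tubes occupy volume $O(q^{8d}w)$ in the cube, so
\begin{equation}\label{eq:lamcontrast}
\gamma(\lambda_q)\ge1-q^{-2}.
\end{equation}

\begin{prop}\label{prop:nonrect}
Suppose that $\sigma_i=\lambda_{q_i}$ for $i$ in a set $I$, with $\sum_{i\in I}q_i^{-2}<\infty$ and $\sum_{i\in I}\Gamma_i=\infty$. Then the associated Delone set is not rectifiable.
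\end{prop}

Suppose that $f\colon\Lambda\to\Z^d$ is a biLipschitz bijection, and let $F\colon\R^d\to\R^d$ be a Lipschitz extension of $f$. In the next two lemmas, constants may depend on $f$ and $F$.

\begin{lem}\label{lem:degree}
Let $s\ge1$, and let $g\colon\R^d\to\R^d$ be smooth with $|Dg|\le C$ and $|g-F|\le Cs$. There is a sign $\varsigma$ such that every rotated box $E$ with sides at least $s$ satisfies
\[
\Big|\varsigma\int_E\det Dg-N_\Lambda(E)\Big|\le Cs\,\area(E).
\]
\end{lem}

\begin{proof}
Let $\pi(y)=f^{-1}(\lfloor y\rfloor)$, with the integer part taken in each coordinate. Then $|\pi(g(x))-x|\le Cs$, so $g$ is proper. A Lipschitz extension $H$ of $f^{-1}$ is also proper, and $H\circ g$ is at bounded distance from the identity. Hence $\deg H\cdot\deg g=1$, and $\varsigma=\deg g=\pm1$. The set $Y=\pi^{-1}(E)$ has volume $N_\Lambda(E)$, and the degree formula gives $\int_{g^{-1}(Y)}\det Dg=\varsigma\,\vol(Y)$. The symmetric difference of $g^{-1}(Y)$ and $E$ lies within $Cs$ of $\partial E$.
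\end{proof}

Consider the non-increasing sequence of non-negative numbers
\[
M_i=\sup\left\{\frac{|F(x)-F(y)|}{|x-y|}:|x-y|\ge s_i\right\}<\infty .
\]

\begin{lem}\label{lem:gain}
If $\sigma_i=\lambda_q$, then $M_{i-1}-M_i\ge c\,\Gamma_i-Cq^{-2}$.
\end{lem}

\begin{proof}
Put $S=4s_i$, $s=4s_{i-1}=S/N$ and $M=M_{i-1}$. We identify level $i$ blocks with $[0,S]^d$, and scale the net $\mathcal N$ and the tubes accordingly.

Take a segment $[x,y]$ that nearly attains $M_i$. The level $i$ blocks cut it into at most $C|x-y|/S$ pieces. Those shorter than $Sq^{-2}$ have total length at most $Cq^{-2}|x-y|$. So one of the longer pieces is stretched by a factor of at least $M_i-Cq^{-2}$. Move its endpoints to the nearest net points of its block. This gives net points $x_0,x_1$ in one block with
\[
|x_1-x_0|\ge Sq^{-2}/2,\qquad|F(x_1)-F(x_0)|\ge(M_i-Cq^{-2})|x_1-x_0| .
\]
Use the coordinates $(y_1,y')$ of the line through them, and label the points so that $y_1$ increases from $x_0$ to $x_1$. Let $\mathcal T$ be a union of an even number of consecutive slabs
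\[
E_k=\{kbS\le y_1\le(k+1)bS,\ \|y'\|\le wS\},
\]
whose two ends are within $2bS$ of $x_0$ and $x_1$. It lies inside the block, away from the modified corner. Write $\langle\cdot\rangle$ for the average over $\mathcal T$, and let $\chi=(-1)^k$ on $E_k$.

The restriction of $F$ to $s\Z^d$ is $M$-Lipschitz. Extend it by Kirszbraun's theorem and mollify. This gives a smooth $M$-Lipschitz map $g$ with $|g-F|\le Cs$. Write $g=(g_1,g')$ in orthonormal coordinates whose first axis points along $F(x_1)-F(x_0)$. Reflecting the last coordinate if necessary, we may assume that $\varsigma=1$ in Lemma \ref{lem:degree}. Integration along lines parallel to the axis of $\mathcal T$ gives
\begin{equation}\label{eq:defect}
\langle M-\partial_1g_1\rangle\le M-M_i+Cq^{-2}.
\end{equation}

Let $D'$ denote the derivative in $y'$. The first row and the first column of $Dg$ have length at most $M$. Hence both $|D'g_1|^2$ and $|\partial_1g'|^2$ are at most $2M(M-\partial_1g_1)$. In the expansion of $\det Dg-\partial_1g_1\det D'g'$, every term contains an entry of $D'g_1$ and an entry of $\partial_1g'$. It follows that
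\begin{equation}\label{eq:det}
|\det Dg-M\det D'g'|\le C(M-\partial_1g_1).
\end{equation}
Let $a(y_1)$ be the average of $\det D'g'$ over a cross-section of $\mathcal T$. Stokes' theorem for the closed form $dg_2\wedge\dots\wedge dg_d$ shows that $a$ is $C/(wS)$-Lipschitz. Pairing adjacent slabs, we get $|\langle\chi\det D'g'\rangle|\le Cb/w=Cq^{-2}$. Together with \eqref{eq:defect} and \eqref{eq:det}, this yields
\begin{equation}\label{eq:upper}
\langle\chi\det Dg\rangle\le C(M-M_i)+Cq^{-2}.
\end{equation}

We now compute the same average by counting points. Two distinct lines through pairs of net points are either parallel at distance at least $cq^{-8}S$, or have directions making an angle of at least $cq^{-8}$. So the slabs that meet another tube have total thickness at most
\[
Cq^{8d}\cdot q^8wS=Cq^{-4}S,
\]
and form a proportion $O(q^{-2})$ of $\mathcal T$. In any other slab $E_k$, every pixel contained in the slab is a level $i-1$ block of sign $(-1)^k$. Pixels have side $s=q^{-2}bS$. By Lemma \ref{lem:degree}, the average of $\det Dg$ on such a slab equals the density of that block up to $O(q^{-2})$. Thus
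\[
\langle\chi\det Dg\rangle=\tfrac124^{-d}\Gamma_{i-1}+O(q^{-2}).
\]
Since $\Gamma_{i-1}\ge\Gamma_i$, comparison with \eqref{eq:upper} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nonrect}]
If $f$ existed, summing Lemma \ref{lem:gain} over $i\in I$ would give $M_0=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BK}(b)]
We may assume $\omega_n\to0$, since otherwise we can replace $\omega_n$ by $1/(n+2)$. For large $j$ let $n_j=\max\{n:\omega_n\ge2^{-j}\}$. The lower bound on $\omega_{n+1}/\omega_n$ gives $n_j>n_{j-1}$. Put
\[
m_j=\min\left\{2^j,\ \left\lfloor\frac{n_j-n_{j-1}-1}{(8d+16)j}\right\rfloor\right\}.
\]
The hypothesis implies $\sum_j(n_j-n_{j-1})2^{-j}/j=\infty$, and hence $\sum_jm_j2^{-j}=\infty$.

Arrange the rules in phases $j=j_0,j_0+1,\dots$, with $j_0$ large. Phase $j$ consists of one rule of side $2$ and contrast $1/2$, followed by $m_j$ copies of $\lambda_{2^j}$. We have $\sum m_j4^{-j}<\infty$. By \eqref{eq:lamcontrast}, $\Gamma_i$ is therefore comparable to $2^{-j}$ throughout phase $j$. The associated set $\Lambda$ is repetitive, and by Proposition \ref{prop:nonrect} it is not rectifiable.

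Let $\mu$ be the common limit of the block densities. Suppose that $s_{i-1}\le2^k<s_i$, with $\sigma_i$ in phase $j$. The choice of $m_j$ ensures $s_i\le2^{n_j}$, so $\omega_k\ge2^{-j}$. A dyadic cube of side $2^{k+2}$ is a union of level $i-1$ blocks. Its density is therefore $\mu+O(\Gamma_{i-1})=\mu+O(\omega_{k+2})$.

Apart from a boundary layer of width $4$, an arbitrary cube of side $2^n$ is a disjoint union of dyadic cubes of side at least $4$. At most $C2^{(n-k)(d-1)}$ of them have side $2^k$. Hence
\[
\Delta_n=O\Big(2^{-n}+\sum_{k\le n}2^{k-n}\omega_k\Big)=O(\omega_n),
\]
because $\omega_k\le(3/2)^{n-k}\omega_n$.
\end{proof}

\section{The repetitivity thresholds are optimal}\label{sec:sharp}

It remains to construct rules that repeat all patterns quickly while losing as little contrast as Theorem \ref{thm:disc}(a) allows. We keep the notation of \S\ref{sec:lam}, now with $d\ge1$. For an integer $h\ge h_0(d)$, let $p=p(h)$ be the least integer with
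\[
4^{d(p-2)}\ge4h+4+2^{2^d},
\]
and put $L_h=4^{2h+p}$. We take $h_0$ large enough that $2p\le h$. Since $h\le4^{dp}\le Ch$,
\begin{equation}\label{eq:Lh}
c\,4^{-2dh}\le L_h^{-d}\log L_h\le C4^{-2dh}.
\end{equation}
Call a rule $\sigma$ of side $N$ \emph{$h$-good} if the following hold for all configurations $\xi,\xi'$.
\begin{enumerate}
\item[(G1)] Every window of side $2\cdot4^{h+1}$ in $\sigma(\xi)$ contains all arrays of side $2$.
\item[(G2)] For $r\le4^{-h-p-1}N$, every window of side $r$ in $\sigma(\xi')$ occurs in every window of side $128L_hr$ in $\sigma(\xi)$.
\end{enumerate}
A laminated rule of side at most $4^h$ is $h$-good, because (G2) is then vacuous.

\begin{lem}\label{lem:efficient}
For $h\ge h_0$ there is an $h$-good rule $\pi_h$ of side $4^T$, where $T=h4^{dh}$, with $\gamma(\pi_h)\ge1-Ch4^{-dh}\ge1/2$.
\end{lem}

\begin{proof}
An array of side $4^n$ is said to have \emph{order} $n$. A \emph{cell} of order $n$ is a cube of side $4^n$ aligned with $4^n\Z^d$. An array of order $n\ge1$ consists of $4^d$ cells of order $n-1$, and $2^d$ of these are interior. Fix two interior positions, the \emph{first} and the \emph{second}. Let $\kappa(n)=\max\{p,n-2h\}$. By induction on $n$ we define the \emph{standard} arrays of order $n$. They are $P_n^\pm$, and $D_{n,j}^\pm$ for $\kappa(n)\le j\le n$, so there are at most $4h+4$ of them.
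\begin{itemize}
\item For $n\ge p$, the arrays $D_{n,n}^\pm$ both equal an array $K_n$. It has a \emph{list} in the second position, $K_{n-1}$ in the first position if $n>p$, and $P_{n-1}^+$ elsewhere.
\item The list in $K_n$ is tiled by standard arrays of order $k=n-p$. It contains each of them, and each $2\times\dots\times2$ arrangement of $P_k^+$ and $P_k^-$. If $k\ge p$, we also require each of its cells of order $k+1$ to contain $K_k$. There is room for this, since the list has $4^{d(p-2)}$ such cells.
\item For $\kappa(n)\le j<n$, the array $D_{n,j}^\pm$ has $D_{n-1,j}^\pm$ in the first position and $P_{n-1}^\pm$ elsewhere.
\item For $n<h$ the array $P_n^\pm$ is constant with letter $\pm$. For $n\ge h$ we put $P_n^\pm=D^\pm_{n,\kappa(n)}$.
\end{itemize}
Define $\pi_h(\pm)=D^\pm_{T,T-h}$.

By induction, $D^\pm_{n,j}$ differs from the periodic repetition of $P^\pm_{n-1}$ only in one cell of order $j$. This is the cell reached by taking the first position $n-j$ times, and it carries $K_j$. Therefore
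\[
1-\gamma(\pi_h)\le2\cdot4^{-dh}+2\sum_{n=h}^T4^{d(\kappa(n)-n)}\le C\big(4^{d(p-h)}+T4^{-2dh}\big)\le Ch4^{-dh}.
\]

Each standard array of positive order splits into standard pieces, as in its definition. Induction shows that, for $k<n$, every cell of order $k$ along the boundary of a standard array of order $n$ carries $P_k^+$ or $P_k^-$. Along the boundary of $P_n^\pm$ it carries $P_k^\pm$. Note also that $K_n$ contains $K_j$ for $p\le j\le n$. We prove two claims about a configuration $\pi_h(\xi)$.

\smallskip
\emph{Claim 1. For $1\le k\le T$, every window of side $4^{k-1}$ occurs in $K_{k+p}$.}
Split standard arrays for as long as all their pieces have order at least $k$. This tiles the configuration by standard arrays of order $k$ and arrays $K_n$ with $k<n<k+p$. All of these occur in $K_{k+p}$, which settles windows contained in one tile.

Now take a window that meets more than one tile. The cells of order $k-1$ that it meets all touch one another, so each lies along the boundary of its own tile. The window is thus contained in a $2\times\dots\times2$ arrangement of $P_{k-1}^\pm$. This occurs at the center of the corresponding arrangement of $P_k^\pm$, which is in the list of $K_{k+p}$.

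\smallskip
\emph{Claim 2. For $h<n\le T$, every cell of order $n$ contains $K_{\kappa(n-1)}$.}
Repeatedly split the piece that contains the cell. We find that the cell either carries a standard array, or lies in a list tiled by arrays of order $k$ with $n-p<k<n$. In the first case it contains $P_{n-1}^+$ or $P_{n-1}^-$, and hence $K_{\kappa(n-1)}$. In the second case $k\ge p$, so it contains $K_k$, and $k\ge\kappa(n-1)$.

\smallskip
Claim 2 with $n=h+1$ gives (G1), since $K_p$ contains all arrays of side $2$. For (G2), choose $k\ge1$ with $r\le4^{k-1}<4r$. Then $k+p\le T-h$. By Claim 2 and the definition of $\pi_h$, every cell of order $\min\{T,\,k+p+2h+1\}$ contains $K_{k+p}$. Every window of side $128L_hr$ contains such a cell, and Claim 1 finishes the proof.
\end{proof}

\begin{lem}\label{lem:compose}
Suppose that $\sigma_i$ is $h_i$-good and $h_i\le h_{i+1}\le h_i+1$ for all $i$, and let $\xi$ be in the image of every $\sigma_1\cdots\sigma_i$. For $s_{i-1}\le r<s_i$, every window of side $r$ in $\xi$ occurs in every window of side $CL_{h_i}r$.
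\end{lem}

\begin{proof}
The window is covered by a cube of level $i-1$ blocks with $r'\le3r/s_{i-1}$ blocks on a side. If $r'\le4^{-h_i-p(h_i)-1}N_i$, apply (G2) to $\sigma_i$. Otherwise $s_i\le C4^{h_i+p(h_i)}r$. The window is also covered by a $2\times\dots\times2$ arrangement of level $i$ blocks. By (G1) for $\sigma_{i+1}$, this arrangement occurs in every window of side $C4^{h_i}s_i\le CL_{h_i}r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc}(b)]
Write $\Theta=\Theta_L$. Let $q_h$ be the largest power of two with $q_h^{8d+16}\le4^h$, and take $h_0$ so large that $q_{h_0}\ge q_0$. Arrange the rules in phases $h=h_0,h_0+1,\dots$. If $d\ge2$, phase $h$ begins with $q_h$ copies of $\lambda_{q_h}$; these are needed only in the next proof. It continues with copies of $\pi_h$, and ends after the first such copy $\sigma_i$ with $L(s_i)\ge L_{h+1}$. A phase may last forever. Let $\Lambda$ be the associated Delone set.

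If $\sigma_i$ belongs to phase $h$, then it is $h$-good and $L_h\le CL(s_{i-1})$. By Lemma \ref{lem:compose}, $\Lambda$ is $CrL(r)$-repetitive. By \eqref{eq:Lh}, we also have
\begin{equation}\label{eq:small}
\Theta(s_i)-\Theta(s_{i-1})\le C4^{-2dh}\log N_i\le C.
\end{equation}
Call a copy $\sigma_i$ of $\pi_h$ \emph{ordinary} if it does not end its phase. Then $L<L_{h+1}$ on $[s_{i-1},s_i]$, so \eqref{eq:Lh} and Lemma \ref{lem:efficient} give
\begin{equation}\label{eq:ordinary}
\Theta(s_i)-\Theta(s_{i-1})\ge c\,4^{-2dh}\log N_i\ge c\big(1-\gamma(\sigma_i)\big).
\end{equation}
Over all the other rules, the sum of $1-\gamma(\sigma_i)$ is at most $\sum_h(q_h^{-1}+Ch4^{-dh})\le C$. Hence
\begin{equation}\label{eq:Gamma}
\Gamma_i\ge c\exp(-C\Theta(s_i)).
\end{equation}
Given $n$, take the least $i$ with $s_i\ge2^n$. Both level $i$ blocks occur in $\Lambda$, and each is a union of cubes of side $2^n$. So $\Delta_n(\Lambda,\mu)\ge\frac124^{-d}\Gamma_i$ for every $\mu$. Now \eqref{eq:small} and \eqref{eq:Gamma} give the stated bound.
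\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rect}(b)]
Let $d\ge2$. We first show that if the set $\Lambda$ just constructed is rectifiable, then
\begin{equation}\label{eq:liminf}
\liminf_{t\to\infty}\frac{\Theta_L(t)}{\log\log t}\ge c,
\end{equation}
where $c$ depends only on $d$.

Since $\sum_hq_h\cdot q_h^{-2}<\infty$, Proposition \ref{prop:nonrect} shows that the sum of $\Gamma_i$ over the laminated rules is finite. Let $t\in(s_{i-1},s_i]$, with $\sigma_i$ in phase $h$, and let $i_h$ be the number of rules before that phase. By \eqref{eq:lamcontrast}, the $q_h$ laminated rules of the phase contribute at least $q_h\Gamma_{i_h}/2$ to this finite sum. So $\Gamma_{i_h}\le C_\Lambda/q_h$. Since $\log q_h\ge ch$, \eqref{eq:Gamma} gives
\[
h\le C\Theta_L(t)+C_\Lambda .
\]
Next we bound $\log t\le\sum_{k\le i}\log N_k$. By \eqref{eq:ordinary} and \eqref{eq:small}, the ordinary rules contribute at most $C4^{2dh}(1+\Theta_L(t))$. The remaining rules contribute at most $C\sum_{k\le h}k(q_k+4^{dk})\le C4^{2dh}$. Therefore
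\[
\log\log t\le Ch+\log(1+\Theta_L(t))+C\le C\Theta_L(t)+C_\Lambda,
\]
which proves \eqref{eq:liminf}.

Now suppose that $\Theta_L(t)/\log\log t$ does not tend to infinity, so that its lower limit is finite. For $A\ge1$ we have $\Theta_{AL}\le A^{-d}(1+\log A)\Theta_L$. Thus \eqref{eq:liminf} fails for $AL$ once $A$ is large. The set constructed from $AL$ is then $CArL(r)$-repetitive and not rectifiable. By \eqref{eq:star}, this applies in particular when $rL(r)=R_*(r)$ for large $r$.
\end{proof}

\end{document}
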